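\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Aff}{\mathbb A}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Mbar}{\overline{\mathcal M}_{g,n}}
\newcommand{\Mth}{\overline{\mathcal M}{}^{\theta}_{g,A}}
\newcommand{\Mt}{\widetilde{\mathcal M}{}^{\theta}_{g,A}}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Charts for the Smooth Resolution of the Abel-Jacobi Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Molcho's theorem that the modular resolution $\Mt$ of the Abel-Jacobi section is a smooth proper stack with quasi-smooth universal curve. We write down an atlas over the stack of semistable curves, in which every node has the equation $xy=t^c$. Properness follows from minimizing a convex function.
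\end{abstract}

\maketitle

\section{Introduction}

The double ramification locus in $\mathcal M_{g,n}$ is the set of pointed curves on which the line bundle
\[
L=\omega^k\Big(\sum_{i=1}^n a_ix_i\Big)
\]
is trivial. One way to extend its class to $\Mbar$ is to resolve the Abel-Jacobi section defined by $L$ \cite{Hol,MaW}. A generic universal stability condition $\theta$ provides a compactified Jacobian $\mathrm{Pic}^\theta$ to receive the section \cite{KP}, and a modification $\Mth\to\Mbar$ on which the section is a morphism \cite{AP21,HMPPS}. This modification is singular in general.

Molcho \cite{Mol} found a modular desingularization. He regards $\Mth$ as an open substack of the stack $\mathbf{Div}$ of Marcus and Wise \cite{MaW}, and forms the logarithmic fiber product
\[
\Mt=\mathbf{Rub}\times_{\mathbf{Div}}\Mth
\]
with their stack of rubber maps. Its functor of points is recalled in Section \ref{sec:families}. The purpose of this paper is to prove his results directly from that functor. We work over a field $\Bbbk$, with $n\ge1$ and $2g-2+n>0$. The degree of $L$ is arbitrary, and $\theta$ is any generic universal stability condition of the same degree.

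\begin{theorem}\label{thm:smooth}
The functor $\Mt$ is represented by a smooth algebraic stack, containing $\mathcal M_{g,n}$ as the complement of a normal crossings divisor. It is proper over $\Mbar$ and has finite stabilizers. In characteristic zero it is Deligne-Mumford.
\end{theorem}

Its points have the following description.

\begin{theorem}\label{thm:modular}
Let $C\to S$ be a stable logarithmic curve. A lift of $S\to\Mbar$ to $\Mt$ is the same as a semistable model $C'\to C$ with a piecewise linear function $\alpha$ on $C'$, zero at the first marking, such that on every geometric fiber $L(\alpha)$ is $\theta$-stable, $\alpha$ is equidimensional, and $C'$ is minimal for these properties.
\end{theorem}

The three conditions are made precise in Definition \ref{def:twist}. The models $C'$ form the universal curve of $\Mt$. A normal scheme or stack is \emph{quasi-smooth} if its Weil divisors are $\mathbb Q$-Cartier.

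\begin{theorem}\label{thm:curve}
The universal curve of $\Mt$ is quasi-smooth. More precisely, near a node it is smooth over a surface $xy=t^c$.
\end{theorem}

The proof in \cite{Mol} constructs cone stacks for $\mathbf{Div}$, for $\mathbf{Rub}$, and for an intermediate stack $\mathbf{Ord}$. It relates them by a subdivision and a change of lattice, and then algebraizes. The universal curve is treated separately, by comparison with $\mathbf{Ord}$ for $n+1$ markings, and properness rests on the subdivision theorem of \cite{HMPPS}. Chen, Grushevsky, Holmes, M\"oller and Schmitt also prove that $\mathbf{Rub}$ is smooth \cite[Theorem 2.4]{CGHMS}. They start from the stack constructed in \cite{MaW} and describe its minimal logarithmic structure.

We shorten the argument by deforming $C'$ instead of $C$. Let $U$ be a versal deformation space of $C'$, and let $q\colon U\to\Aff^E$ be the smooth map given by the smoothing parameters of the nodes. We show that $\Mt$ has a chart $Y$ given by a cartesian square
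\begin{equation}\label{eq:square}
\begin{array}{ccc}
Y&\longrightarrow&\Aff^I\times\mathbb G_m^{|E|-|I|}\\
\downarrow&&\downarrow\\
U&\xrightarrow{\ q\ }&\Aff^E
\end{array}
\qquad\qquad q_e=(\text{unit})\cdot t_{i(e)}^{\,c_e},
\end{equation}
where the $t_i$ are the coordinates of $\Aff^I$. This one square gives algebraicity, smoothness, and Theorem \ref{thm:curve}. The charts are open subfunctors, so there is nothing to glue, and we need no cone stacks, root constructions or minimal logarithmic structures. For properness, we observe that the stability inequalities are the one-sided derivatives of a convex function, so they hold at its minimum.

No theorem about $\mathbf{Div}$, $\mathbf{Rub}$, $\Mth$ or $\mathrm{Pic}^\theta$ is used. We quote only the foundations of logarithmic curves, listed in Section \ref{sec:families}, and the valuative criterion.

Several ingredients are not new. The moduli problem is due to Molcho and to Marcus and Wise. The parameters $t_i$, obtained by dividing the gap between two levels by a least common multiple of slopes, underlie the smoothness results of \cite{BCGGM,CGHMS,Mol} as well. The existence and uniqueness of a stable divisor in a tropical divisor class is proved by other methods in \cite[Theorem 5.6]{AP20} and \cite{CPS}. Selecting a divisor by minimizing a quadratic form is an idea found in \cite{OS} and \cite{BS}. Our function is a piecewise linear variant, and our uniqueness argument is the usual maximum principle on a graph.

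\section{Stable Divisors and Twists}\label{sec:twists}

\subsection{Stability}
Let $\Gamma$ be a stable graph of genus $g$ with $n$ legs, and let $A\colon V(\Gamma)\to\ZZ$ be the multidegree of $L$. A universal stability condition assigns to each such graph a function $\theta\colon V(\Gamma)\to\RR$ with sum $\deg L$, invariant under isomorphisms and additive under edge contractions.

Let $\Gamma'$ be obtained by subdividing edges of $\Gamma$. The new vertices are called \emph{exceptional}, and we extend $A$ and $\theta$ to them by zero. For a divisor $D\colon V(\Gamma')\to\ZZ$ of degree $\deg L$ and a subset $Z\subset V(\Gamma')$, put
\[
b_D(Z)=D(Z)-\theta(Z)+\tfrac12\delta(Z),
\]
where $\delta(Z)$ is the number of edges joining $Z$ to its complement.

\begin{definition}
The divisor $D$ is \emph{$\theta$-semistable} if it is nonnegative on exceptional vertices and $b_D(Z)\ge0$ for all $Z$. It is \emph{$\theta$-stable} if moreover $b_D(Z)>0$ whenever $Z$ contains some but not all vertices of $\Gamma$. The condition $\theta$ is \emph{generic} if semistable divisors are stable.
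\end{definition}

The customary upper bound $D(Z)\le\theta(Z)+\frac12\delta(Z)$ is the inequality for $Z^c$. If $\theta(W)+\frac12\delta(W)\notin\ZZ$ for all $\emptyset\ne W\subsetneq V(\Gamma)$, as in \cite{Mol}, then $\theta$ is generic, because subdividing does not change the parity of a cut.

For an edge $e$ of $\Gamma$, let $d_e$ be the total degree of $D$ on the exceptional vertices of $e$. For $W\subset V(\Gamma)$, let $\overline W$ consist of $W$ and the exceptional vertices on edges with both ends in $W$.

\begin{lemma}\label{lem:stability}
Suppose $D$ is nonnegative on exceptional vertices. Then $D$ is $\theta$-semistable if and only if $d_e\le1$ for all $e$ and $b_D(\overline W)\ge0$ for all $W\subset V(\Gamma)$.
\end{lemma}

\begin{proof}
If $e$ is subdivided and $Z$ is the complement of its exceptional vertices, then $b_D(Z)=1-d_e$. So the conditions are necessary.

Conversely, assume them, and let $W=Z\cap V(\Gamma)$. An edge $e$ of $\Gamma$ contributes to $b_D(Z)$ through its segments and its exceptional vertices. The contribution is at least $0$, $\frac12$ or $d_e$ according as none, one or both of its ends lie in $W$. Indeed, in the last case $Z$ either contains all vertices on $e$ or cuts $e$ at least twice. These bounds are attained by $\overline W$, so $b_D(Z)\ge b_D(\overline W)\ge0$.
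\end{proof}

The proof shows that stability can also be tested on the sets $\overline W$. These tests ignore exceptional vertices of degree zero. Erasing those vertices leaves a quasi-stable graph with an admissible divisor: each edge has at most one exceptional vertex, of degree one. Thus our stable divisors are exactly the usual ones, carried to a further subdivision.

\subsection{Twists}
Let $M$ be a sharp, fine and saturated monoid. The group $M^\gp$ is torsion free, and is partially ordered by declaring the elements of $M$ nonnegative. A \emph{tropical curve} over $M$ is a graph with edge lengths $\ell_e\in M\setminus\{0\}$. In a subdivision, the lengths of the segments of $e$ add up to $\ell_e$.

A \emph{piecewise linear function} on $\Gamma'$ is a map $\alpha\colon V(\Gamma')\to M^\gp$ such that
\[
\alpha(w)-\alpha(v)=s(\vec e)\,\ell_e
\]
for each oriented edge $\vec e$ from $v$ to $w$, with an integer slope $s(\vec e)$. It twists $A$ to the divisor
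\[
D_\alpha(v)=A(v)+\sum_{\vec e\text{ leaving }v}s(\vec e).
\]
An exceptional vertex is \emph{neutral} if $D_\alpha$ vanishes there, that is, if $\alpha$ does not bend there.

\begin{definition}\label{def:twist}
A \emph{stable twist} on a stable tropical curve $\Gamma$ is a subdivision $\Gamma'$ with a piecewise linear function $\alpha$, zero at the vertex carrying the first leg, with the following properties.
\begin{itemize}
\item[(S)] \emph{Stability.} The divisor $D_\alpha$ is $\theta$-semistable, and hence $\theta$-stable.
\item[(E)] \emph{Equidimensionality.} The values of $\alpha$ are totally ordered, and none lies strictly between the values at the two ends of an edge.
\item[(M)] \emph{Minimality.} Each value of $\alpha$ is taken at a vertex that is not neutral, and the slope through each neutral vertex is nonzero.
\end{itemize}
Its \emph{type} consists of the graph $\Gamma'$, the slopes, and the ordering of the vertices by $\alpha$, ties included.
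\end{definition}

Given (E), condition (M) says exactly that no neutral vertices can be erased without destroying (E). For a function with totally ordered values, all three conditions depend only on the type.

\begin{lemma}\label{lem:finite}
There are finitely many types.
\end{lemma}

\begin{proof}
Fix one of the finitely many stable graphs $\Gamma$. By Lemma \ref{lem:stability}, at most $N=|V(\Gamma)|+|E(\Gamma)|$ vertices are not neutral. By (M), the function $\alpha$ has at most $N$ values and is strictly monotone along a chain of neutral vertices. This leaves finitely many graphs $\Gamma'$.

Let $Z$ be the set of vertices where $\alpha$ is at most a given one of its values. The slopes leaving $Z$ are positive, and their sum $D_\alpha(Z)-A(Z)$ is bounded by (S). Every edge of nonzero slope leaves some such $Z$, so the slopes are bounded.
\end{proof}

\subsection{Specialization}
A homomorphism $M\to M'$ acts on the data above: apply it to all lengths and values, and contract the edges whose length becomes zero.

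\begin{lemma}\label{lem:specialize}
This operation takes stable twists to stable twists.
\end{lemma}

\begin{proof}
Both $D_\alpha$ and $\theta$ are additive under contraction, so a set of vertices has the same value of $b$ as its preimage. A vertex is exceptional exactly when its whole preimage is. This gives (S). As $D_\alpha\ge0$ on exceptional vertices, a vertex is also neutral exactly when its whole preimage is, which gives (M). Finally, (E) survives because homomorphisms preserve weak inequalities.
\end{proof}

\section{The Tropical Abel-Jacobi Problem}\label{sec:tropical}

This section supplies the valuative criterion for $\Mt$. It is not needed for smoothness.

\begin{theorem}\label{thm:tropical}
A stable tropical curve $\Gamma$ over $\NN$ has at most one stable twist. It has one after its lengths are multiplied by a suitable positive integer.
\end{theorem}

\begin{proof}
View $\Gamma$ as a metric graph. Call a continuous real function on it \emph{admissible} if on each edge it is either linear with integer slope, or has a single bend, where an integer slope increases by one. The values of an admissible function $\alpha$ on $V(\Gamma)$ are arbitrary and determine it. Indeed, if
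\[
\mu_\alpha(\vec e)=\frac{\alpha(w)-\alpha(v)}{\ell_e}
\]
is the mean slope along an edge from $v$ to $w$, then $\alpha$ must start with slope $\lfloor\mu_\alpha(\vec e)\rfloor$ and end with slope $\lceil\mu_\alpha(\vec e)\rceil$, and the mean fixes the position of the bend.

By Lemma \ref{lem:stability}, condition (S) says that $\alpha$ is admissible and that the numbers
\[
\beta_\alpha(W):=b_{D_\alpha}(\overline W)=A(W)-\theta(W)+\sum_{\vec e\text{ leaving }W}\Big(\lfloor\mu_\alpha(\vec e)\rfloor+\frac12\Big),\qquad W\subset V(\Gamma),
\]
are nonnegative. Call such an $\alpha$ a \emph{solution} if it vanishes at the first leg.

\emph{Existence.} Let $f(y)=\int_0^y(\lfloor t\rfloor+\frac12)\,dt$. This is the piecewise linear interpolation of $y^2/2$ at the integers, so it is even and at least $y^2/2$. On the space $\RR^{V(\Gamma)}$ of admissible functions, put
\[
F(\alpha)=\sum_{e\in E(\Gamma)}\ell_e\,f\big(\mu_\alpha(\vec e)\big)+\sum_{v\in V(\Gamma)}\big(\theta(v)-A(v)\big)\alpha(v).
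\]
Adding a constant to $\alpha$ does not change $F$, since $A$ and $\theta$ have the same degree. Modulo constants $F$ grows quadratically, since $\Gamma$ is connected. Hence $F$ has a minimum at some $\alpha$ vanishing at the first leg. Lowering the values on $W$ by a small $\epsilon>0$ changes $F$ by exactly $\epsilon\beta_\alpha(W)$. So $\alpha$ is a solution.

\emph{Uniqueness and integrality.} Let $\alpha,\alpha'$ be solutions, and let $\emptyset\ne W\subsetneq V(\Gamma)$. Since $\theta$ is generic,
\[
0<\beta_{\alpha'}(W)+\beta_\alpha(W^c)=\sum_{\vec e\text{ leaving }W}\Big(\lfloor\mu_{\alpha'}(\vec e)\rfloor-\lceil\mu_\alpha(\vec e)\rceil+1\Big).
\]
Therefore some edge leaving $W$ satisfies
\begin{equation}\label{eq:cut}
\lfloor\mu_{\alpha'}(\vec e)\rfloor\ge\lceil\mu_\alpha(\vec e)\rceil.
\end{equation}
If $\alpha'\ne\alpha$, take for $W$ the set of vertices where $\alpha'-\alpha$ is largest. Then $\mu_{\alpha'}<\mu_\alpha$ on every edge leaving $W$, contradicting \eqref{eq:cut}. So the solution is unique. With $\alpha'=\alpha$, \eqref{eq:cut} says that every cut contains an edge of integer mean slope. Such edges therefore connect all vertices, and $\alpha$ is integral on $V(\Gamma)$.

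\emph{The subdivision.} Conditions (E) and (M) hold for exactly one subdivision of the metric graph. Its vertices are the vertices of $\Gamma$, the bends of $\alpha$, and the points of nonzero slope where $\alpha$ takes the same value as at a vertex of $\Gamma$ or a bend. These finitely many points are rational, and become integral after scaling.
\end{proof}

\section{Tropical Charts}\label{sec:tropcharts}

Fix a type, with graph $\Gamma'$, edge set $E=E(\Gamma')$ and slopes $s$. The ordering divides the vertices into levels $0,\dots,r$. By (E), an edge of nonzero slope joins consecutive levels.

We partition $E$ into \emph{blocks}. For $1\le j\le r$, the edges between levels $j-1$ and $j$ form block $j$, which is nonempty because $\Gamma'$ is connected. Each edge of slope zero is a block by itself. Let $I$ be the set of blocks and $i(e)$ the block containing $e$.

Write $s_e=|s(\vec e)|$. Let $m_j$ be the least common multiple of the $s_e$ in block $j$, and put $c_e=m_j/s_e$ on that block. Put $c_e=1$ if $s_e=0$. On each block the $c_e$ have greatest common divisor one, so
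\[
\phi\colon\ZZ^E\to\ZZ^I,\qquad e\mapsto c_e\,i(e),
\]
is surjective. Choosing a splitting gives
\begin{equation}\label{eq:P}
\NN^E\subset P:=\phi^{-1}(\NN^I)\cong\NN^I\oplus\ZZ^{|E|-|I|}.
\end{equation}

\begin{lemma}\label{lem:lengths}
Let $\ell\colon\ZZ^E\to M^\gp$ be given by lengths $\ell_e\in M$, possibly zero. The following are equivalent.
\begin{itemize}
\item[(a)] There is a map $\alpha\colon V(\Gamma')\to M^\gp$, constant on each level, with $\alpha(w)-\alpha(v)=s(\vec e)\ell_e$ for every edge $\vec e$ from $v$ to $w$.
\item[(b)] There are $\tau_i\in M$, for $i\in I$, with $\ell_e=c_e\tau_{i(e)}$ for all $e$.
\item[(c)] $\ell(P)\subset M$.
\end{itemize}
When they hold, $\alpha$ is unique once normalized at the first leg, and it is a stable twist after the edges of length zero are contracted.
\end{lemma}

\begin{proof}
Given (b), let $\alpha$ rise by $m_j\tau_j$ from level $j-1$ to level $j$. This proves (a).

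Given (a), let $\rho$ be the rise across block $j$, so that $s_e\ell_e=\rho$ on that block. Choose integers $n_e$ with $\sum n_ec_e=1$, summing over the block, and put $\tau_j=\sum n_e\ell_e$. Then $m_j\tau_j=\sum n_ec_es_e\ell_e=\rho$. Hence $\ell_e=c_e\tau_j$, because $M^\gp$ is torsion free, and $\tau_j\in M$, because $M$ is saturated. For an edge of slope zero take $\tau_{i(e)}=\ell_e$. This proves (b).

Condition (b) clearly implies (c). Under (c), $\ell$ kills the group $\ker\phi\subset P$, because $M$ is sharp. It therefore induces a map $\NN^I\to M$, which is (b).

Uniqueness holds because $\Gamma'$ is connected. If $M=\NN^I$ and the $\tau_i$ are its basis, then $\alpha$ has the given type, so it is a stable twist. Every other case is a specialization of this one, and Lemma \ref{lem:specialize} applies.
\end{proof}

\section{Passing to Families}\label{sec:families}

\subsection{Logarithmic Curves}
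Logarithmic schemes are fine and saturated. Markings carry no logarithmic structure, which amounts to giving functions slope zero on legs. We call a marked nodal curve \emph{semistable} if its dual graph is obtained from a stable graph by subdividing edges.

A logarithmic curve $C\to S$ has, at each geometric point $s$, a tropical curve $\Gamma_s$ over $\overline M_{S,s}$. A system of data on the $\Gamma_s$ is \emph{compatible} if it is preserved by the contractions attached to generizations in $S$. We use three standard facts.

\begin{itemize}
\item[(L1)] Sections $\alpha$ of $\overline M_C^\gp$ are compatible systems of piecewise linear functions. The degree of the associated line bundle $\mathcal O(\alpha)$ on a component is the sum of the outgoing slopes \cite[Remark 7.3]{CCUW}, \cite[Section 2.4]{RSW}.

\item[(L2)] A semistable logarithmic curve has a stable model. Those with a given stable model $C$ correspond, up to unique isomorphism over $C$, to compatible systems of subdivisions of the $\Gamma_s$ \cite[Lemma 8.8]{CCUW}, \cite[Section 2.4]{MoW}, \cite[Section 3.2]{HMPPS}.

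\item[(L3)] Semistable logarithmic curves are represented by the smooth algebraic stack $\fM$ of semistable curves, with the logarithmic structure of its normal crossings boundary \cite{Kat,Ols}. The diagonal of $\fM$ is separated and of finite type.
\end{itemize}

We use (L3) in its local form, the versal deformation of a nodal curve. A geometric point of $\fM$ with dual graph $\Gamma'$ and edge set $E$ lifts to an affine $U$ of finite type with strict smooth maps
\[
\fM\longleftarrow U\xrightarrow{\ q\ }\Aff^E,
\]
and the lift lies in $q^{-1}(0)$. \'Etale locally, the node $e$ has equation $xy=q_e$. The dual graph at any point of $U$ is identified, compatibly, with the contraction of $\Gamma'$ along the edges where $q_e\ne0$. We may also assume that for each vertex of $\Gamma'$ there is a section of the curve through the smooth locus of the corresponding component. We call $U$ a \emph{versal chart} with graph $\Gamma'$.

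\subsection{The Moduli Problem}
As defined in \cite[Section 6]{Mol}, a point of $\Mt$ over a stable logarithmic curve $C\to S$ consists of the following data.
\begin{itemize}
\item A quasi-stable model $\widehat C\to C$ and a piecewise linear function $\alpha$ on it, zero at the first marking, such that $L(\alpha)=L\otimes\mathcal O(\alpha)$ is admissible and $\theta$-stable. This is a point of $\Mth$.
\item Subdivisions $C'$ of $\widehat C$ and $X$ of the tropical line, minimal subject to the condition that on each fiber $\alpha$ maps every vertex or edge onto a vertex or edge of $X$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:modular}]
By minimality, the vertices of $X$ are the values of $\alpha$. The second item then says that $(C',\alpha)$ satisfies (E) and (M) on every fiber. By (L1) and Lemma \ref{lem:stability}, the first item gives (S).

Conversely, let $(C',\alpha)$ be a stable twist on every fiber. We recover $\widehat C$ by erasing the neutral vertices. This is a compatible system of subdivisions, since a vertex of a contraction is neutral exactly when its whole preimage is. By Lemma \ref{lem:stability}, $\widehat C$ is quasi-stable and $L(\alpha)$ is admissible and $\theta$-stable on it. The two constructions are inverse to each other.
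\end{proof}

In particular, the universal bundle $L(\alpha)$ gives the Abel-Jacobi section $\Mt\to\mathrm{Pic}^\theta$.

By (L2) we may now forget $C$ as well. Thus $\Mt(S)$ is the groupoid of semistable logarithmic curves $C'\to S$ with a section $\alpha$ of $\overline M_{C'}^\gp$ that is a stable twist on each geometric fiber. This is a stack in the strict \'etale topology, and forgetting $\alpha$ gives a morphism $\Mt\to\fM$ whose fibers are sets.

\section{Algebraic Charts}\label{sec:algebraic}

\subsection{Smoothness}
Take a versal chart $U$ with graph $\Gamma'$ and a type on $\Gamma'$. With $P$ as in \eqref{eq:P}, put
\[
Y=U\times_{\Aff^E}\Spec\Bbbk[P].
\]
This is the square \eqref{eq:square}. Since $q$ is strict and smooth, so is the projection from $Y$ to $\Spec\Bbbk[P]=\Aff^I\times\mathbb G_m^{|E|-|I|}$. Hence $Y$ is a smooth scheme, with the logarithmic structure of the normal crossings divisor $\prod t_i=0$.

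\begin{lemma}\label{lem:chart}
The logarithmic scheme $Y$ is an open subfunctor of $\Mt\times_\fM U$. It contains every point of the given type over $q^{-1}(0)$.
\end{lemma}

\begin{proof}
A logarithmic map $T\to U$ gives a homomorphism $\ZZ^E\to M_T^\gp$, whose image in $\overline M_T^\gp$ records the edge lengths $\ell_e$. The map lifts to $Y$ exactly when this homomorphism sends $P$ into $M_T$, and the lift is unique. Equivalently, condition (c) of Lemma \ref{lem:lengths} holds at every geometric point of $T$. That lemma then gives a stable twist on each fiber, and these are compatible by uniqueness.

By the equivalence of (a) and (c), this identifies $Y$ with the subfunctor of pairs $(T\to U,\alpha)$ in $\Mt\times_\fM U$ for which the following sections of $\overline M_T^\gp$ vanish:
\begin{align*}
&\alpha(w)-\alpha(v)-s(\vec e)\ell_e&&\text{for each edge $\vec e$ of $\Gamma'$ from $v$ to $w$},\\
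&\alpha(w)-\alpha(v)&&\text{for $v,w$ on the same level}.
\end{align*}
Here the slopes and levels are those of the fixed type, and $\alpha(v)$ is the pullback of $\alpha$ along the section attached to $v$. The second assertion follows.

It remains to see that this subfunctor is open. Take any pair $(T\to U,\alpha)$. The locus where finitely many sections of an \'etale sheaf vanish is open in $T$, and we must check that this locus commutes with logarithmic base change $T'\to T$. At each geometric point, each of the sections above lies in $\overline M_T$ or in $-\overline M_T$. For the first kind this is because it is an integer multiple of $\ell_e$, and for the second kind it is (E). The maps $\overline M_{T,t}\to\overline M_{T',t'}$ kill no nonzero element. So such a section vanishes at $t'$ if and only if it vanishes at the image $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}: algebraicity and smoothness]
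By Lemma \ref{lem:chart}, each $Y\to\Mt$ is an open immersion followed by a base change of $U\to\fM$. It is therefore representable, strict and smooth. These maps are jointly surjective, since every stable twist has a type. So the $Y$ and their fiber products $Y\times_{\Mt}Y'$ form a groupoid with strict smooth projections. Its quotient is an algebraic stack with a logarithmic structure, which represents $\Mt$ because smooth surjections have sections \'etale locally.

This stack is smooth with normal crossings boundary because the $Y$ are. The complement of the boundary is the locus where no $q_e$ vanishes, that is, where the curve is smooth. On a smooth curve $\alpha=0$ is the one stable twist, so this dense open locus is $\mathcal M_{g,n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Away from the nodes, the universal curve over $Y$ is smooth. At the node $e$ it has the \'etale local equation $xy=q_e=ut^c$, where $u$ is a unit, $t=t_{i(e)}$ and $c=c_e$. Absorb $u$ into $x$. As $t\colon Y\to\Aff^1$ is smooth, the curve is locally smooth over the normal surface $xy=t^c$.

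Pulling back the cover $(a,b)\mapsto(a^c,b^c,ab)$ of that surface gives a finite cover of degree $c$ by a smooth scheme. On this cover the pullback of a Weil divisor is Cartier, and its norm is $c$ times the original divisor. So that multiple is Cartier.
\end{proof}

\subsection{Properness}
We use the valuative criterion in the form of \cite[Tags 0E95 and 0CQM]{Sta}. Let $\mathcal X\to\mathcal Y$ be a quasi-separated morphism of finite type between algebraic stacks, with $\mathcal Y$ noetherian, and let $\mathcal X^\circ\subset\mathcal X$ be dense and open. Consider points of $\mathcal Y$ over discrete valuation rings $R$, together with a lift of the generic point to $\mathcal X^\circ$. Suppose that each such lift extends over $R$ in at most one way, up to unique isomorphism, and that it does extend after an extension of discrete valuation rings. Then the morphism is proper.

\begin{proof}[Proof of Theorem \ref{thm:smooth}: properness and stabilizers]
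The curves with a given dual graph $\Gamma'$ form a stack of finite type, so they are covered by the loci $q^{-1}(0)$ of finitely many versal charts. By Lemmas \ref{lem:finite} and \ref{lem:chart}, finitely many $Y$ cover $\Mt$, which is thus of finite type. It is quasi-separated because $Y\times_{\Mt}Y'$ is open in the noetherian space $Y\times_\fM U'$.

We apply the criterion with $\mathcal X^\circ=\mathcal M_{g,n}$. Give $\Spec R$ the logarithmic structure of its closed point. A map from $\Spec R$ to $\Mbar$ or $\Mt$ whose generic point avoids the boundary is a logarithmic map in a unique way. By Theorem \ref{thm:modular}, (L1) and (L2), a lift to $\Mt$ is therefore determined, up to unique isomorphism, by a stable twist on the tropical curve over $\NN$ of the geometric closed fiber. If $R$ is strictly henselian, every such twist gives a lift. By Theorem \ref{thm:tropical} there is at most one twist, and there is one after we adjoin a root of a uniformizer, which scales all lengths. So $\Mt\to\Mbar$ is proper.

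The stabilizer of a geometric point of $\Mt$ is now proper. It embeds in $\operatorname{Aut}(C')$, because near a lift of that point $\Mt\times_\fM U$ is the scheme $Y$. The group $\operatorname{Aut}(C')$ is affine, since its identity component is a torus. Hence the stabilizer is finite. In characteristic zero it is also reduced, so the stack is Deligne-Mumford.
\end{proof}

\begin{remark}
The proofs used no fan, but the fan of \cite{Mol} can be read off. Fix a stable graph $\Gamma$. Each type over $\Gamma$, or over a contraction of $\Gamma$, gives a linear map $\RR_{\ge0}^I\to\RR_{\ge0}^{E(\Gamma)}$ sending $\tau$ to the edge lengths. Setting some $\tau_i$ to zero contracts those blocks and leaves the others unchanged, so the faces of this orthant belong to other types. By Theorem \ref{thm:tropical}, these finitely many maps are injective, and each rational point of the target comes from the interior of exactly one orthant. Their images thus form a simplicial fan, with a lattice $\ZZ^I$ on each cone.

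By Lemma \ref{lem:lengths}, a metric on $\Gamma$ over $M$ has a stable twist exactly when it comes from some $\tau\in M^I$. The twist is unique: its type is determined by specializing along any $M\to\NN$ that kills no nonzero element, and then $\tau$ is determined by injectivity. This exhibits $\Mt\to\Mbar$ as the logarithmic modification given by the fan, followed by the root construction given by the lattices.
\end{remark}

\section{Example}

We compute the chart for one of the cones in \cite[Section 8]{Mol}. Let $\Gamma$ be the triangle in genus one with edges $e_1=v_1v_2$, $e_2=v_1v_3$ and $e_3=v_2v_3$. Let $A$ have degrees $-4,1,3$ at $v_1,v_2,v_3$, and let $\theta$ be small, negative at $v_1$ and positive at the other vertices.

Consider a function rising with slope $2$ along $e_1$ and slope $1$ along $e_3$. Along $e_2$ it rises with slope $1$ up to a bend $u$, and with slope $2$ afterwards. Then $D_\alpha=u-v_1$ is $\theta$-stable. Take the ordering
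\[
\alpha(v_1)<\alpha(u)<\alpha(v_2)<\alpha(v_3).
\]
Condition (E) requires a neutral vertex on $e_1$ at the level of $u$, and another on $e_2$ at the level of $v_2$. So $\Gamma'$ is a hexagon with three blocks of two edges. In the table, the edge on the path through $v_2$ is listed first.
\[
\begin{array}{c|c|c|c}
\text{block}&\text{slopes}&m_j&q_e\text{ up to units}\\ \hline
1&2,\ 1&2&t_1,\ t_1^2\\
2&2,\ 2&2&t_2,\ t_2\\
3&1,\ 2&2&t_3^2,\ t_3
\end{array}
\]
The universal curve has transversal $A_1$ singularities at two of the six nodes, and is smooth elsewhere.

Multiplying along $e_1,e_2,e_3$ gives the smoothing parameters $t_1t_2$, $t_1^2t_2t_3$ and $t_3^2$ of the stable curve. The exponents of $t_1$, $t_2$ and $t_3$ are the vectors $(1,2,0)$, $(1,1,0)$ and $(0,1,2)$. They span the sublattice of index two in $\ZZ^3$ found in \cite{Mol}.

\end{document}
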